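# Spectral flow and η-invariants in the adiabatic limit of an arbitrary foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We stretch a closed odd dimensional spin manifold by a factor $\varepsilon^{-1}$ normal to a foliation of codimension $q$. We prove that the spectral flow and the $\eta$-invariant of the Dirac operator, multiplied by $\varepsilon^q$, converge for every foliation and every metric. If $q=2$, or if $q$ is even and the leaves have dimension at least three, then generically either there is a spectral gap or the spectral flow grows like the volume. For fibre bundles whose index in $K^1$ is non-zero, only the second alternative occurs.

**Contents.** 1. Foliations and the rescaled Dirac operator. 2. Example of a circle bundle over the torus. 3. Growth of the spectral flow. 4. Generic metrics.

---

An adiabatic limit theorem describes the $\eta$-invariant when the directions normal to a fibration or foliation are made long. Let $M$ be a closed spin manifold of odd dimension $n$ and $E\to M$ a Hermitian vector bundle. Let $F\subset TM$ be an oriented integrable subbundle of rank $p\ge1$ and codimension $q\geq1$. We write $\mathcal X$ for the space of pairs $x=(g,\nabla^E)$ of a metric and a unitary connection, with the $C^\infty$-topology. With $H=F^\perp$, let $D_\varepsilon$ be the twisted Dirac operator of
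$$g_\varepsilon=g_F\oplus\varepsilon^{-2}g_H,\qquad 0<\varepsilon\le1 .$$
By [APS], the invariant $\bar\eta=\frac12(\eta+\dim\ker)$ splits as
$$\bar\eta(D_\varepsilon)=P(\varepsilon)+\operatorname{sf}(\varepsilon).\tag{0.1}$$
Here $P$ is a Laurent polynomial, given up to a constant by a Chern–Simons integral, and $\operatorname{sf}(\varepsilon)$ is the spectral flow from $D_1$ to $D_\varepsilon$. So all the non-local dependence on $\varepsilon$ lies in this integer.

For a Riemannian submersion $\pi\colon M\to B$ the polynomial $P$ has no pole. If the fibrewise operators are invertible, then $\operatorname{sf}(\varepsilon)$ is eventually constant and the limit of (0.1) is an integral of the $\tilde\eta$-form [BC, Theorem 4.95]. Kernels of constant dimension are treated in [Dai]. For odd dimensional fibres, both hypotheses force the index in $K^1(B)$ to vanish [Ebe, Theorem 4.1]. This led Wittmann [Wit] to construct $\tilde\eta$ when a simple eigenvalue crosses zero along a hypersurface.

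In this article we study $\operatorname{sf}(\varepsilon)$ with no hypothesis on the kernels, the metric or the leaves.

**0.1. Theorem.** *For every $x\in\mathcal X$ the limit*
$$s(x)=\lim_{\varepsilon\to0}\varepsilon^q\operatorname{sf}(\varepsilon)$$
*exists and depends continuously on $x$. Moreover $\dim\ker D_\varepsilon=o(\varepsilon^{-q})$, and $\varepsilon^q\eta(D_\varepsilon)$ converges. If $q$ is odd, then $s=0$.*

We say that $x$ *has a gap* if, for some $\delta>0$, the number of eigenvalues of $D_\varepsilon$ in $[-\delta,\delta]$ is $o(\varepsilon^{-q})$.

For fibre bundles, $s$ is computed from the zero crossings of a family of fibrewise operators $\sigma(b,\xi)$ parametrized by $T^*B$, see (1.4). For $\xi\ne0$ let $\nu(b,\xi)$ be the spectral flow of $\sigma(b,t\xi)$ as $t$ decreases from $\infty$ to $1$.

**0.2. Theorem.** *If the leaves are the fibres of $\pi\colon M\to B$, then*
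$$s(x)=(2\pi)^{-q}\int_{T^*B}\nu(b,\xi)\,db\,d\xi .$$
*The pair $x$ has a gap if and only if all $\sigma(b,\xi)$ are invertible. In that case $\operatorname{sf}(\varepsilon)$ is constant for small $\varepsilon$.*

Thus $s$ is the signed volume enclosed by the locus where $\sigma$ has a kernel. For a Riemannian submersion this locus lies in the zero section, and having a gap is exactly the hypothesis of Bismut and Cheeger. Our main result says that, generically, this kind of hypothesis is also necessary.

**0.3. Theorem.** *Let $q$ be even, and let $p\ge3$ or $q=2$. Then*
$$\{x\text{ has a gap}\}\qquad\text{and}\qquad\{s(x)\neq0\}$$
*are disjoint open sets whose union is dense in $\mathcal X$. If $n\equiv3\bmod4$, this remains true when only $g_H$ is allowed to vary.*

**0.4. Corollary.** *Let $p,q$ be as in Theorem 0.3.*

1. *Let $M\to B$ be a fibre bundle with $B$ spin whose fibrewise Dirac operators have non-zero index in $K^1(B)$. Then $s\ne0$ on an open dense subset of $\mathcal X$.*
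2. *Let $x$ define a Riemannian submersion over a spin manifold which satisfies the assumption of [Wit] with a non-empty hypersurface. Then $s\neq0$ on an open dense subset of a neighbourhood of $x$.*
3. *Suppose that some leaf without holonomy has a smooth proper Lipschitz map of non-zero degree to $\mathbb R^p$. Then $s\ne0$ on an open dense subset of $\mathcal X$. This covers every non-singular flow on a closed oriented $3$-manifold that has a non-periodic orbit.*

So a non-zero index generically produces at least $c\,\varepsilon^{-q}$ harmonic spinors along the path from $g_1$ to $g_\varepsilon$.

Earlier work on adiabatic limits of Dirac operators on foliations concerns special classes, see [Goe], [Roc], [HR]. The geometry of $g_\varepsilon$ for a general foliation is described in [LZ]. Kordyukov proved a Weyl formula for Riemannian foliations [Ko1] and conjectured one in general [Ko2]. In [KY] such formulae are presented as a first step towards spectral invariants. Our Proposition 1.3 is of this type, and its proof follows the local convergence arguments of Cheeger and Gromov [CG].

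Expressing a large spectral flow by smoothed traces is as in [Tau], see also [Sav]. There the growth comes from a strong magnetic field and its leading term is local. The second order shift of the spectrum by a helical metric, which appears in Section 2, was found on the $3$-torus in [DLV].

There are two new ingredients. Eigenvalues cannot concentrate at zero (Proposition 3.3), and a $C^\infty$-small oscillation of the data can move all small eigenvalues in the same direction, uniformly in $\varepsilon$ (Proposition 4.2).

Our results concern the order $\varepsilon^{-q}$ only. For Riemannian submersions with jumping kernels and for odd $q$ they give $s=0$, and they do not decide whether $\operatorname{sf}(\varepsilon)$ is bounded. We have not proved Theorem 0.3 for $p=1$, $q\geq4$.

## 1. Foliations and the rescaled Dirac operator

We use local orthonormal frames $e_i$ of $F$ and $f_a$ of $H$ which together are positively oriented. Upper indices denote dual frames, and Clifford multiplication satisfies $c(X)^2=-|X|^2$. For an orthonormal frame $X_A$, Koszul's formula gives
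$$D=\sum_Ac(X_A)\Big(\nabla^E_{X_A}+\tfrac12\operatorname{div}X_A\Big)+\tfrac18\sum_{A,B,C\text{ distinct}}X^C([X_A,X_B])\,c(X_A)c(X_B)c(X_C).\tag{1.1}$$
After conjugation by the square root of a quotient of densities, (1.1) holds with the divergence of the new density.

We identify the spinor bundles of the metrics $g_\varepsilon$ through the frames $(e_i,\varepsilon f_a)$. For a second metric $g'$ we use the isometry $(TM,g)\to(TM,g')$ which preserves $F$ and is positive symmetric on $F$ and on $TM/F$. All our operators then act on one space $L^2(M,\Sigma M\otimes E,d\mathrm{vol}_g)$.

Since $F$ is integrable, $f^a([e_i,e_j])=0$. Hence $D_\varepsilon$ is a polynomial of degree at most two in $\varepsilon$, and it is defined for complex $\varepsilon$. Its constant term is the leafwise operator
$$\begin{aligned}D_0={}&\sum_ic(e_i)\Big(\nabla^E_{e_i}+\tfrac12\operatorname{div}e_i+\tfrac14\sum_{a\ne b}f^b([e_i,f_a])c(f_a)c(f_b)\Big)\\&+\tfrac18\sum_{i,j,k\text{ distinct}}e^k([e_i,e_j])c(e_i)c(e_j)c(e_k).\end{aligned}\tag{1.2}$$

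*Notation.* We put $\dot D_\varepsilon=\varepsilon\partial_\varepsilon D_\varepsilon$. The $j$-th Sobolev norm formed with the vector fields $e_i,\varepsilon f_a$ is $|u|_j$. The number of singular values of an operator $A$ in $[0,\delta]$ is $\mathcal N(A,\delta)$. The spectral flow counts, with signs, the eigenvalues that move from $(-\infty,0)$ to $[0,\infty)$.

**1.1. Lemma.** *The following hold uniformly in $0<\varepsilon\le1$.*

1. *The norms $|u|_j$ and $\|(1+D_\varepsilon^2)^{j/2}u\|$ are equivalent.*
2. *With respect to $g_\varepsilon$, each $C^j$-norm of the kernel of $\phi(D_\varepsilon)$ is bounded by a Schwartz seminorm of $\phi$. In particular $\mathcal N(D_\varepsilon,1)\le C\varepsilon^{-q}$.*
3. *For $z\in\mathbb C$ with $|z-1|\le1$, and for $x'$ near $x$ with operators $D'_\varepsilon$,*
$$\|(D_{z\varepsilon}-D_\varepsilon)u\|\le C|z-1|\,|u|_1,\qquad\|(D'_\varepsilon-D_\varepsilon)u\|\le C\|x'-x\|_{C^1}|u|_1 .$$

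*Proof:* Take a foliated chart $(z,y)$ with plaques $y=\mathrm{const}$ and substitute $y=y_0+\varepsilon v$. In the coordinates $(z,v)$, the frame $(e_i,\varepsilon f_a)$, its dual frame and the coefficients of (1.1) are bounded with all derivatives, uniformly in $y_0$ and $\varepsilon$. So the geometry is uniformly bounded, and (1) is the usual elliptic estimate. Part (2) follows from (1), the Sobolev embedding and $\operatorname{vol}(g_\varepsilon)=\varepsilon^{-q}\operatorname{vol}(g)$. Part (3) is read off from (1.1). ∎

**1.2. Lemma.** *The function $P$ defined by (0.1) is a Laurent polynomial with a pole of order at most $q$.*

*Proof:* By [APS], $P(\varepsilon)-P(1)$ is, up to sign, the integral of $\operatorname{ch}(E,\nabla^E)$ times the Chern–Simons form of $\hat A$ for the Levi-Civita connections of $g_1$ and $g_\varepsilon$. The second connection is a Laurent polynomial in $\varepsilon$ by Koszul's formula. By bounded geometry, $\varepsilon P'(\varepsilon)$ is the integral of a form of bounded $g_\varepsilon$-norm, so it is $O(\varepsilon^{-q})$. ∎

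For $m\in M$ let $L$ be the leaf through $m$ and let $Y=Y_m$ be the total space of $H|_L$. In a foliated chart we use $v=dy$ as fibre coordinate. Then $Y$ carries the complete metric $g_F(z)+\sum g_{ab}(z)\,dv^adv^b$, where $g_{ab}$ is the matrix of $g_H$. Its Dirac operator is
$$D_Y=D_0+\dot D_Y,\qquad\dot D_Y=\sum_ac(f_a)\,\partial_{f_a}.$$
Here $\partial_{f_a}$ differentiates along the fibres of $Y\to L$, and $D_0$ acts at constant $v$.

**1.3. Proposition.** *For $\phi\in C_c^\infty(\mathbb R)$,*
$$\begin{aligned}\mu(\phi)&:=\lim_{\varepsilon\to0}\varepsilon^q\operatorname{Tr}\phi(D_\varepsilon)=\int_M\operatorname{tr}\phi(D_{Y_m})(m,m)\,d\mathrm{vol}_g,\\ \dot\mu(\phi)&:=\lim_{\varepsilon\to0}\varepsilon^q\operatorname{Tr}\dot D_\varepsilon\phi(D_\varepsilon)=\int_M\operatorname{tr}\big(\dot D_{Y_m}\phi(D_{Y_m})\big)(m,m)\,d\mathrm{vol}_g.\end{aligned}\tag{1.3}$$
*Here $\mu$ is a positive Radon measure and $\operatorname{supp}\dot\mu\subset\operatorname{supp}\mu$. In particular $x$ has a gap if and only if $0\notin\operatorname{supp}\mu$.*

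*Proof:* The map $v\mapsto\exp(\varepsilon v)$ embeds any given compact part of $Y$ into $M$ once $\varepsilon$ is small. In a foliated chart around the plaque $y=0$ it has the form $(z,v)\mapsto(z+O(\varepsilon),\varepsilon v+O(\varepsilon^2))$. We identify the bundles by parallel transport along the rays. By (1.1), the pull-backs of $g_\varepsilon$, $D_\varepsilon$ and $\dot D_\varepsilon$ converge in $C^\infty_{\rm loc}$ to the metric of $Y$, to $D_Y$ and to $\dot D_Y$. In particular $Y$ has bounded geometry.

It follows that the kernel of $\phi(D_\varepsilon)$ converges to that of $\phi(D_Y)$ in $C^\infty_{\rm loc}$. If $\hat\phi$ has compact support, this holds by finite propagation speed, continuous dependence of the wave equation on its coefficients, and Lemma 1.1 (2). The general case follows by approximation, again with Lemma 1.1 (2).

The same lemma allows dominated convergence in $m$, which gives (1.3). The statement on supports follows from $|\operatorname{Tr}\dot D_\varepsilon\phi(D_\varepsilon)|\le C\operatorname{Tr}(1+|D_\varepsilon|)|\phi|(D_\varepsilon)$. ∎

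**1.4. Remark.** Let the leaves be the fibres $X_b$ of $\pi\colon M\to B$. Then $Y=X_b\times T_bB$, and the Fourier transform turns $D_Y$ into
$$\sigma(b,\xi)=D_0|_{X_b}+ic(\pi^*\xi).\tag{1.4}$$
This operator is self-adjoint for the density $d\mathrm{vol}_g/\pi^*db$. The anticommutator of its two summands has order zero and is $O(|\xi|)$, so
$$\sigma(b,\xi)^2\ge C^{-1}|\xi|^2-C.\tag{1.5}$$
Formula (1.3) becomes
$$\mu(\phi)=(2\pi)^{-q}\int_{T^*B}\operatorname{Tr}\phi(\sigma),\qquad\dot\mu(\phi)=(2\pi)^{-q}\int_{T^*B}\operatorname{Tr}\big(ic(\pi^*\xi)\phi(\sigma)\big).\tag{1.6}$$
For a Riemannian submersion we can choose the $f_a$ projectable. Then the two summands of (1.4) anticommute, and $\sigma^2=D_0^2+|\xi|^2$.

## 2. Example of a circle bundle over the torus

We first evaluate Theorem 0.2 in an example which shows the mechanism behind Theorem 0.3. Nothing later depends on this section except the notation
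$$S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S'=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Let $B=\mathbb R^2/\mathbb Z^2$ and $M=B\times\mathbb R/\mathbb Z$, with coordinates $(b_1,b_2,z)$. Let $E$ be the line bundle with connection $d+2\pi ib_1\,dz$. For $r\ge0$ put
$$h(z)=r\big(\cos(2\pi z)S+\sin(2\pi z)S'\big).$$
We take the metric and the spin structure defined by the frame $e=\partial_z$, $f_a=e^{h}\partial_{b_a}$, and the spinor representation with $c(e)c(f_1)c(f_2)=1$.

For $r=0$ this is a Riemannian submersion with fibrewise eigenvalues $2\pi(j+b_1)$, $j\in\mathbb Z$, up to sign. It is an instance of the circle bundles in [Wit].

**2.1. Proposition.** *For all $r>0$,*
$$\frac\pi6e^{-3r}\le\frac{s}{\sinh^6r\,\cosh r}\le\frac\pi6e^{3r}.$$

*Proof:* The skew part of $e^{-h}\partial_ze^h$ is $-2\pi\sinh^2r\,SS'$. So (1.2) gives $\sigma=\sigma_1+\varrho$, where
$$\varrho=\pi\sinh^2r,\qquad\sigma_1=c(e)(\partial_z+2\pi ib_1)+i\sum_a(e^h\xi)_a\,c(f_a).$$
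Replacing $e^h\xi$ by $\cosh r\cdot\xi$ yields an operator with eigenvalues $\pm\lambda_j$, where
$$\lambda_j^2=4\pi^2(j+b_1)^2+\cosh^2r\,|\xi|^2 .$$
This replacement changes $\sigma_1$ by an operator of norm $\sinh r\,|\xi|\le\lambda_j\tanh r$. Hence $|\sigma_1|\geq e^{-r}|\xi|$.

By homotopy invariance, $\nu(b,\xi)$ is therefore the spectral flow from $\sigma_1$ to $\sigma_1+\varrho$. This is the number of eigenvalues of $\sigma_1$ in $[-\varrho,0)$. It lies between the two numbers $\#\{j:(1\pm\tanh r)\lambda_j\le\varrho\}$. The claim now follows from Theorem 0.2 and
$$\int_{T^*B}\#\{j:\lambda_j\le\lambda\}\,db\,d\xi=\frac{2\lambda^3}{3\cosh^2r}.\qquad∎$$

**2.2. Remark.** For $r=0$ the kernels of $\sigma$ lie over the circle $b_1=0$, $\xi=0$. The helical metric adds the scalar $\varrho$, which thickens this circle to a tube of positive volume. In Section 4 we produce such a scalar on a general foliation.

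## 3. Growth of the spectral flow

We will use the Schur complement twice. Let $A$ be self-adjoint with compact resolvent, and put
$$\|u\|_A=\|(1+A^2)^{1/2}u\|,\qquad\Pi=1_{[-1,1]}(A),\qquad G=(1-\Pi)A^{-1}.$$
Let $W$ satisfy $\|Wu\|\le\frac1{10}\|u\|_A$. Both $\Pi$ and $G$ have norm at most $\sqrt2$ from $\|\cdot\|$ to $\|\cdot\|_A$. So on $\operatorname{im}\Pi$ we can define $J=(1+GW)^{-1}\Pi$ and
$$Q=\Pi(A+W)J=\Pi A\Pi+\sum_{v\ge1}(-1)^{v-1}\,\Pi W(GW)^{v-1}\Pi.\tag{3.1}$$

**3.1. Lemma.** *We have $\Pi J=1$, $(A+W)J=Q$ and $\|Q\|\le2$. If $W$ is symmetric, then $Q=J^*(A+W)J$, $\ker(A+W)=J\ker Q$, and*
$$\mathcal N(A+W,\delta)\le\mathcal N(Q,16\delta)\qquad\text{for }\delta\le\tfrac14 .$$
*If moreover $W$ depends smoothly on a real parameter $\theta$, then $\partial_\theta Q=J^*(\partial_\theta W)J$.*

*Proof:* The identities for $J$ and $Q$ follow from $J=\Pi-GWJ$. The Neumann series gives $\|Ju\|_A\le2\|u\|$, and hence $\|Q\|\le2$.

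Let $(A+W)u=w$. Applying $G$ gives $u=J\Pi u+(1+GW)^{-1}Gw$. Therefore
$$\|u-J\Pi u\|_A\le2\|w\|,\qquad\|Q\Pi u\|\le4\|w\|.$$
This identifies the kernels. If $\|w\|\le\delta\|u\|$, it also gives $\|u\|\le4\|\Pi u\|$ and $\|Q\Pi u\|\le16\delta\|\Pi u\|$. The min-max principle then proves the inequality.

For the last claim, note that $\Pi\,\partial_\theta J=0$ and that $(A+W)J$ maps into $\operatorname{im}\Pi$. ∎

**3.2. Lemma.** *Let $Q(z)$ be a holomorphic family of $R\times R$ matrices on $|z-1|<r$, with $\|Q\|\le1$. Suppose that $\dim\ker Q(z_i)\ge d$ at $l$ distinct points with $|z_i-1|\le r/2$. Then for $1\le j\le d$,*
$$\mathcal N\big(Q(1),2^{-lj/R}\big)\ge d-j .$$

*Proof:* The exterior power $\Lambda^{R-d+j}Q(z)$ has norm at most $1$ and vanishes to order at least $j$ at each $z_i$. Dividing by Blaschke factors shows that its norm at $z=1$ is at most $2^{-lj}$. This norm is the product of the $R-d+j$ largest singular values of $Q(1)$. So the least of these is at most $2^{-lj/R}$, and so are the remaining $d-j$. ∎

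**3.3. Proposition.** *For every $x\in\mathcal X$ we have $\mu(\{0\})=0$.*

*Proof:* Suppose that $a=\mu(\{0\})>0$. We apply (3.1) with $A=D_\varepsilon$ and $W=D_{z\varepsilon}-D_\varepsilon$. By Lemma 1.1 this gives a holomorphic family $Q(z)$ on a disc $|z-1|<r$, with $r<1$ independent of $\varepsilon$. The matrices have size $R\le C\varepsilon^{-q}$.

Choose $\vartheta>0$ with $a+2\vartheta<(1-r/4)^{-q}a$. Fix $l$ distinct points $z_i\in[1-r/2,1-r/4]$ and a small $\delta>0$. Proposition 1.3, applied at $z_i\varepsilon$, and Lemma 3.1 give
$$\mathcal N(Q(z_i),16\delta)\ge\mathcal N(D_{z_i\varepsilon},\delta)\ge(a+2\vartheta)\varepsilon^{-q}$$
for small $\varepsilon$.

Let $L_i$ be the Lagrange polynomials of the points $z_i$, and put
$$\tilde Q(z)=Q(z)-\sum_iL_i(z)\,Q(z_i)\,1_{[-16\delta,16\delta]}(Q(z_i)).$$
Then $\|\tilde Q-Q\|\le C_l\delta\le1$, and each $\ker\tilde Q(z_i)$ has dimension at least $(a+2\vartheta)\varepsilon^{-q}$. We apply Lemma 3.2 to $\tilde Q/3$ with $j=\lceil\vartheta\varepsilon^{-q}\rceil$. Since $Q(1)=\Pi D_\varepsilon\Pi$, we obtain
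$$\mathcal N(D_\varepsilon,\rho)\ge(a+\vartheta)\varepsilon^{-q}-1,\qquad\rho=3\cdot2^{-l\vartheta/C}+C_l\delta .$$
Letting $\varepsilon\to0$ gives $\mu([-\rho,\rho])\ge a+\vartheta$. Now let $\delta\to0$ and then $l\to\infty$. We get $a\ge a+\vartheta$, a contradiction. ∎

Fix $\phi\in C_c^\infty(\mathbb R)$ with $\int\phi=1$, and put
$$\Theta(\lambda)=\int_{-\infty}^\lambda\phi\;-\;1_{[0,\infty)}(\lambda).$$
This function is bounded, has compact support and is continuous away from zero. For an analytic path $A_t$, $t\in[0,1]$, of self-adjoint elliptic operators, summing over the eigenvalue branches gives
$$\operatorname{sf}(A_t)=\int_0^1\operatorname{Tr}\big(\partial_tA_t\,\phi(A_t)\big)\,dt-\operatorname{Tr}\Theta(A_1)+\operatorname{Tr}\Theta(A_0).\tag{3.2}$$

*Proof of Theorem 0.1:* By (3.2),
$$\operatorname{sf}(\varepsilon)=-\int_\varepsilon^1\operatorname{Tr}\big(\dot D_t\phi(D_t)\big)\frac{dt}t-\operatorname{Tr}\Theta(D_\varepsilon)+\operatorname{Tr}\Theta(D_1).$$
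Since $\mu(\{0\})=0$, we have $\varepsilon^q\operatorname{Tr}\Theta(D_\varepsilon)\to\mu(\Theta)$ and $\varepsilon^q\dim\ker D_\varepsilon\to0$. With (1.3) we conclude that the limit exists and equals
$$s(x)=-\tfrac1q\,\dot\mu(\phi)-\mu(\Theta).\tag{3.3}$$
Lemma 1.2 then gives the convergence of $\varepsilon^q\eta(D_\varepsilon)$.

For continuity, let $\beta\le\frac1{10}$. By Lemma 1.1, all $x'$ near $x$ satisfy $\|(D'_\varepsilon-D_\varepsilon)u\|\le\beta\|u\|_{D_\varepsilon}$ for every $\varepsilon$. Along the segment from $D_\varepsilon$ to $D'_\varepsilon$, the eigenvalue branches obey
$$|\lambda'|\le2\beta(1+|\lambda|).\tag{3.4}$$
So a branch that meets zero starts in $[-3\beta,3\beta]$. Homotopy invariance of the spectral flow gives $|s(x')-s(x)|\le\mu([-3\beta,3\beta])$. This tends to zero with $\beta$ by Proposition 3.3.

If $q$ is odd, then $p$ is even. The unitary operator $u(v)\mapsto c(e_1)\cdots c(e_p)\,u(-v)$ on $Y$ then anticommutes with $D_Y$ and with $\dot D_Y$. For even $\phi$, the function $\Theta$ is odd away from zero, so both terms of (3.3) vanish by (1.3). ∎

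*Proof of Theorem 0.2:* By (1.5) and (3.2),
$$\nu(b,\xi)=-\int_1^\infty\operatorname{Tr}\big(ic(t\pi^*\xi)\,\phi(\sigma(b,t\xi))\big)\frac{dt}t-\operatorname{Tr}\Theta(\sigma(b,\xi)).$$
We integrate over $T^*B$, substitute $t\xi$ for $\xi$ and use $\int_1^\infty t^{-q-1}dt=1/q$. By (1.6) the result is $(2\pi)^q$ times the right side of (3.3).

By (1.5), (1.6) and the continuity of eigenvalues, $\operatorname{supp}\mu$ is the union of the spectra of the $\sigma(b,\xi)$. This proves the criterion for a gap.

Finally assume that there is a gap, but that $D_{\varepsilon_j}u_j=0$ with $\varepsilon_j\to0$ and $\max|u_j|=1$. We may assume that the maximum is attained over points $b_j\to b$. In a local trivialization put $y=b_j+\varepsilon_jv$. By elliptic regularity, a subsequence converges locally to a bounded solution $u\ne0$ of $D_Yu=0$ on $X_b\times\mathbb R^q$. Its Fourier transform in $v$ is a distribution annihilated by $\sigma(b,\xi)$. Since $\sigma(b,\xi)^{-1}$ is smooth in $\xi$, this forces $u=0$, a contradiction. So $D_\varepsilon$ is invertible for small $\varepsilon$. ∎

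## 4. Generic metrics

**4.1. Assumption.** The codimension $q$ is even, so that $p$ is odd, and $p\geq3$ or $q=2$.

**4.2. Proposition.** *Let $\mathcal U$ be a neighbourhood of $x\in\mathcal X$. There are a path $(x_\theta)_{\theta\in[-1,1]}$ in $\mathcal U$ and a number $\delta>0$ such that, for all small $\varepsilon$, the associated operators satisfy*
$$\operatorname{sf}(D_{\varepsilon,\theta})_{\theta\in[-1,1]}\ge\mathcal N(D_{\varepsilon,0},\delta).$$
*If $n\equiv3\bmod4$, then $x_\theta$ differs from $x$ only in $g_H$.*

We will superpose rapidly oscillating waves and let $\theta$ be the phase of one of them. The lower order effects of the waves may be complicated, but up to negligible errors they do not depend on $\theta$. We arrange that the first effect which does depend on $\theta$ is almost a scalar.

We begin with the algebra at one point. Put $\gamma(a)=ic(a)$ for $a\in F_m=\mathbb R^p$. Let $\gamma_i=\gamma(e_i)$, and let $\gamma_I$ be the ordered product over $i\in I$. We call $\kappa_1,\dots,\kappa_N\in\mathbb R^p$ *admissible* if their sum vanishes and no non-empty proper subsum does. For matrices $V_1,\dots,V_N$ we then define
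$$T_N=\sum_{(j_1,\dots,j_N)}V_{j_N}\,\gamma(\kappa_{j_1}+\dots+\kappa_{j_{N-1}})^{-1}\,V_{j_{N-1}}\cdots V_{j_2}\,\gamma(\kappa_{j_1})^{-1}\,V_{j_1},$$
where the sum runs over all orderings of $1,\dots,N$.

**4.3. Lemma.** *Let $N-\frac{p+1}2$ be even and non-negative, with $N=1$ if $p=1$. Then $\gamma_1\cdots\gamma_p$ is a limit of multiples of matrices $T_N$ in which $V_j=\gamma(a_j)$ for unit vectors $a_j$.*

*Proof:* In a given $T_N$, replace the pair $(V_N,\kappa_N)$ by the two pairs $(\gamma_i,-\Lambda e_j)$ and $(V',\kappa_N+\Lambda e_j)$, where $i\neq j$. For large $\Lambda$ the new frequencies are admissible.

An ordering in which the two new entries are not adjacent contains at least two inverses of size $O(\Lambda^{-1})$. The other orderings contain exactly one, equal to $\pm\gamma_j/\Lambda+O(\Lambda^{-2})$. Hence $\Lambda T_{N+1}$ converges to $T_N$ with
$$V_N=\gamma_i\gamma_jV'-V'\gamma_j\gamma_i .$$
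Let $I'$ arise from $I$ by adding or removing the two elements $i,j$. Then $V'=\gamma_{I'}$ commutes with $\gamma_i\gamma_j$, and the right side is $\pm2\gamma_I$. So one step raises $N$ by one and changes the last matrix from $\gamma_I$ to $\gamma_{I'}$.

We start with $T_1=\gamma_1\cdots\gamma_p$. After $\frac{p-1}2$ steps the last matrix is $\gamma_1$. If $p\geq3$, the steps $\{1\}\to\{1,2,3\}\to\{1\}$ raise $N$ by two as often as we wish. ∎

Let $h$ be a symmetric endomorphism of $H$, and let $\alpha$ be a real $1$-form vanishing on $H$. We declare $(e_i,e^hf_a)$ orthonormal and replace $\nabla^E$ by $\nabla^E+i\alpha$. By (1.1), $D_\varepsilon$ changes by $W=W^0+W^1$, where
$$W^0=\gamma(\alpha)+\tfrac14\sum_i\sum_{a\ne b}\big\langle e^{-h}e_i(e^h)f_a,f_b\big\rangle\,c(e_i)c(f_a)c(f_b).\tag{4.1}$$
Here $h$ is regarded as a matrix in the frame $f_a$. The remainder $W^1$ is a first order operator which differentiates only along the $\varepsilon f_a$, and it vanishes for $h\equiv0$. Its coefficients are entire in $h$ and affine in the $\varepsilon f_a(h)$. They contain no other derivatives of $h$.

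A *wave* is a pair $(\omega,Z)$, where $\omega\in\mathbb R^p$ and $Z$ is either a real symmetric $q\times q$ matrix or a vector in $\mathbb R^p$. Given $K$ waves, we insert $\sum t_we^{i\omega_w\cdot z}Z_w$ into (4.1) with $e_i=\partial/\partial z^i$. The matrix waves go into $h$ and the vector waves into $\alpha$.

For a non-empty $I\subset\{1,\dots,K\}$, let $V_I$ be the coefficient of $\prod_{w\in I}t_w$ at $z=0$, and let $\omega_I=\sum_{w\in I}\omega_w$. For admissible frequencies we put
$$T=\sum_{(I_1,\dots,I_v)}(-1)^{v-1}\,V_{I_v}\,\gamma(\omega_{I_1}+\dots+\omega_{I_{v-1}})^{-1}\cdots V_{I_2}\,\gamma(\omega_{I_1})^{-1}\,V_{I_1},\tag{4.2}$$
where the sum runs over all ordered partitions of $\{1,\dots,K\}$.

**4.4. Lemma.** *There is a system of $K$ waves, with no vector wave if $n\equiv3\bmod4$, that has the following properties.*

1. *For $\mathbf m\in\mathbb Z^K$ with $\sum|\mathbf m_w|\le K$, the sum $\mathbf m\cdot\omega=\sum\mathbf m_w\omega_w$ vanishes exactly when $\mathbf m=0$ or $\mathbf m=\pm(1,\dots,1)$.*
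2. *$\|\zeta^{-1}T-1\|<\frac14$ for some $\zeta\in\mathbb C\setminus\{0\}$.*

*Proof:* The matrices $\tau_l=c(f_{2l-1})c(f_{2l})$, $1\le l\le q/2$, have square $-1$. They commute with each other and with the $\gamma_i$. Since $n$ is odd, $\gamma_1\cdots\gamma_p\,\tau_1\cdots\tau_{q/2}$ is a non-zero scalar. Put $\tau_0=1$.

Choose $N\ge q/2$ as in Lemma 4.3, which Assumption 4.1 permits. Then $N-q/2$ is even exactly when $n\equiv3\bmod4$. Give the indices $j\le q/2$ the labels $l_j=j$. Give all other indices the label $1$, except that one of them gets the label $0$ if $N-q/2$ is odd. Then $\prod_j\tau_{l_j}=\pm\tau_1\cdots\tau_{q/2}$. By Lemma 4.3 we can choose $a_j,\kappa_j$ such that, for $V_j=\gamma(a_j)\tau_{l_j}$, a multiple of $T_N$ is within $\frac18$ of the identity.

For $l_j=0$ we take the vector wave $(\kappa_j,a_j)$. For $l_j\geq1$ we take the pair of waves
$$\big(\tfrac12\kappa_j-3^j\Lambda a_j,\;S\big),\qquad\big(\tfrac12\kappa_j+3^j\Lambda a_j,\;S'\big),$$
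where $S,S'$ act on the span of $f_{2l_j-1},f_{2l_j}$. We have
$$e^{-h}\partial e^h=\partial h-\tfrac12[h,\partial h]+\cdots,$$
and the symmetric term $\partial h$ drops out of (4.1). Hence $V_I=0$ if $I$ is a single matrix wave. Also $V_I=0$ if $I$ contains the vector wave together with other waves. If $I$ is the $j$-th pair, then $V_I=3^j\Lambda\,\gamma(a_j)\tau_{l_j}$. In all cases $V_I=O(\Lambda)$.

A sum of frequencies that splits some pair has size comparable to $\Lambda$, because of the factors $3^j$. Every other sum of frequencies is a subsum of the $\kappa_j$. So for large $\Lambda$ the frequencies are admissible and all inverses in (4.2) are bounded.

Let $N'$ be the number of pairs. A partition that contributes to (4.2) has at most $N'$ blocks of matrix waves. If it has fewer, it contributes $O(\Lambda^{N'-1})$. If it has exactly $N'$ and they are not our pairs, then the first such block that is not a pair is followed by an inverse of size $O(\Lambda^{-1})$. The contribution is again $O(\Lambda^{N'-1})$.

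Thus $\Lambda^{-N'}T$ tends to a non-zero multiple of $T_N$, and (2) holds for large $\Lambda$. Condition (2) is open. Each unwanted relation in (1) defines a proper subspace of $\{\sum\omega_w=0\}$, so a small change of the frequencies achieves (1). ∎

From now on $k$ is a large parameter and $\varepsilon\le1/k$. We use $\Pi$ and $G$ for $A=D_\varepsilon$. A family of sections is called *bounded* if each norm $|\cdot|_j$ is bounded independently of $k$ and $\varepsilon$. By Lemma 1.1, unit vectors in $\operatorname{im}\Pi$ are bounded, and $G$ preserves boundedness.

**4.5. Lemma.** *Let $\psi$ be a smooth real function near a compact set $C\subset M$, whose leafwise differential satisfies $|d_F\psi|\ge1$ on $C$. Let $u$ be bounded with support in $C$. Then for every $l$, in the norm $|\cdot|_1$,*
$$\Pi(e^{ik\psi}u)=O(k^{-l}),\qquad G(e^{ik\psi}u)=k^{-1}e^{ik\psi}\big(\gamma(d_F\psi)^{-1}u+k^{-1}u'\big)+O(k^{-l}),$$
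*where $u'$ is bounded with support in $C$.*

*Proof:* We have $e^{-ik\psi}D_\varepsilon e^{ik\psi}=k\Gamma+D_\varepsilon$, where $\Gamma=\gamma(d_F\psi)+O(\varepsilon)$ and $\Gamma^2\ge1$ on $C$. The section
$$w=\sum_{j<l}k^{-j-1}(-\Gamma^{-1}D_\varepsilon)^j\,\Gamma^{-1}u$$
satisfies $e^{ik\psi}u=D_\varepsilon(e^{ik\psi}w)+O(k^{-l})$ in $L^2$. Hence $\|\Pi e^{ik\psi}u\|\le\|\Pi e^{ik\psi}w\|+O(k^{-l})$. Since $kw$ is again bounded with support in $C$, iteration gives the first claim. The second follows by applying $G$ and using $GD_\varepsilon=1-\Pi$. ∎

*Proof of Proposition 4.2:*

*The perturbation.* Fix waves as in Lemma 4.4. Cover $M$ by finitely many foliated charts $U_\beta$, with frames $(e_i,f_a)$ and leaf coordinates $z_\beta$ such that $e_i=\partial/\partial z^i_\beta$ at the centre. At each point of $U_\beta$, let $T_\beta$ be the matrix (4.2) formed with the frequencies $d_F(\omega_w\cdot z_\beta)$. We take the charts so small that $\|\zeta^{-1}T_\beta-1\|<\frac14$. Choose $\chi_\beta\in C_c^\infty(U_\beta)$ with $\chi_\beta\ge0$ and $\sum\chi_\beta>0$.

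Consider tuples $\mathbf m=(\mathbf m^\beta)_\beta$ of vectors in $\mathbb Z^K$ with $\sum_{\beta,w}|\mathbf m^\beta_w|\le K$. We call $\mathbf m$ *resonant* if $\mathbf m^\beta\cdot\omega=0$ for all $\beta$. For non-resonant $\mathbf m$ and constants $\lambda_\beta>0$ put
$$\psi_{\mathbf m}=\sum_\beta\lambda_\beta\,(\mathbf m^\beta\cdot\omega)\cdot z_\beta\qquad\text{near}\qquad C_{\mathbf m}=\bigcap_{\mathbf m^\beta\cdot\omega\ne0}\operatorname{supp}\chi_\beta .$$
We fix $\lambda_1\ll\lambda_2\ll\cdots$ so that the last non-zero summand always dominates and $|d_F\psi_{\mathbf m}|\ge1$ on $C_{\mathbf m}$. This is possible because there are only finitely many $\mathbf m$.

Choose $\theta_0$ with $ie^{i\theta_0}\zeta=|\zeta|$. Put $\theta_1=\theta+\theta_0$, and $\theta_w=0$ for $w\geq2$. We define $x_\theta$ by
$$\begin{aligned}h&=2t\sum_\beta\chi_\beta\sum_{w\text{ matrix}}\cos(k\lambda_\beta\,\omega_w\cdot z_\beta+\theta_w)\,Z_w,\\ \alpha&=2tk\sum_\beta\lambda_\beta\chi_\beta\sum_{w\text{ vector}}\cos(k\lambda_\beta\,\omega_w\cdot z_\beta+\theta_w)\,Z_w,\end{aligned}$$
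where $Z_w$ is read in the frame of $U_\beta$. We will take $t=k^{-r}$ with a fixed $r>K$. The $C^j$-norms of $h$ and $\alpha$ are then $O(k^{j+1-r})$. So if $r$ is large enough, $x_\theta\in\mathcal U$ for all large $k$.

*The expansion.* For complex $t,\theta$ with $|t|\le1/k$ and $|\operatorname{Im}\theta|\le1$, the operator $W$ is holomorphic and satisfies $\|Wu\|\le C|t|k\,|u|_1$. So the operator $Q$ of (3.1) is holomorphic and bounded for $|t|\le c/k$. By Cauchy's estimates, the terms of degree greater than $K$ in $t$ contribute $O((tk)^{K+1})$ to $\partial_\theta Q$.

In the terms of degree at most $K$ we write the cosines as exponentials. This gives finitely many products
$$\pm\,\Pi W_vGW_{v-1}\cdots GW_1\Pi.\tag{4.3}$$
Each product has a tuple $\mathbf m$, which counts with signs how often each wave of each chart is used. It depends on $\theta$ only through the factor $\exp\big(i\theta_1\sum_\beta\mathbf m_1^\beta\big)$.

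We apply (4.3) to a unit vector, working from right to left. Let $\mathbf m'$ be the tuple of the factors applied so far. Up to powers of $k$ and $t$ and errors $O(k^{-l})$, the result is a bounded section if $\mathbf m'$ is resonant. Otherwise it is $e^{ik\psi_{\mathbf m'}}$ times a bounded section supported in $C_{\mathbf m'}$. Indeed, each $W_j$ is local and contains the cut-off of every chart that it uses, and $G$ preserves this form by Lemma 4.5. There are three cases for the full product.

- If $\mathbf m=0$, the product does not depend on $\theta$.
- If $\mathbf m$ is not resonant, the final $\Pi$ makes the product $O(k^{-l})$ for every $l$.
- Otherwise Lemma 4.4 (1) shows that $\mathbf m^\beta=\pm(1,\dots,1)$ for one $\beta$. The product then uses each wave of that chart exactly once and nothing else.

In the third case all intermediate tuples are non-resonant. Take the plus sign. A factor $W_j$ which uses the set $I$ of waves multiplies the amplitude by
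$$t^{|I|}\big(k\lambda_\beta\chi_\beta^{|I|}V_I+O(1)\big).$$
Here the derivatives of $\chi_\beta$ and the operator $W^1$ contribute only to $O(1)$, because $\varepsilon k\le1$. By Lemma 4.5, each $G$ contributes $(k\lambda_\beta)^{-1}$ times the corresponding inverse in (4.2), up to $O(k^{-2})$. Summing over all ordered partitions gives
$$t^Ke^{i\theta_1}\big(k\lambda_\beta\,\Pi\chi_\beta^KT_\beta\Pi+O(1)\big).$$
Since $Q$ is self-adjoint for real $t,\theta$, the terms with the minus sign give the adjoint, up to errors of the same kind. We conclude that
$$\partial_\theta Q=t^Kk\;\Pi\sum_\beta\lambda_\beta\chi_\beta^K\Big(ie^{i\theta_1}T_\beta+(ie^{i\theta_1}T_\beta)^*\Big)\Pi+O\big(t^K+k^{-l}+(tk)^{K+1}\big).$$

*Monotonicity.* For $|\theta|\le1$, the Hermitian matrix in the large parentheses is at least $2|\zeta|(\cos1-\frac14)>0$. For $t=k^{-r}$ and $l\geq rK$, the error term is $o(t^Kk)$. We now fix a large $k$ and obtain $\delta_1\in(0,1)$ with
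$$\partial_\theta Q\ge\delta_1\qquad\text{for all }|\theta|\le1\text{ and }\varepsilon\le1/k .$$

By Lemma 3.1, the form $\langle\partial_\theta D_{\varepsilon,\theta}\,u,u\rangle$ is positive definite on $\ker D_{\varepsilon,\theta}=J\ker Q$. So all crossings are positive, and the spectral flow equals $\sum_{-1<\theta\le1}\dim\ker Q$. Every eigenvalue of $Q|_{\theta=0}$ in $[-\delta_1/2,\delta_1/2]$ passes through zero for some $|\theta|\le\frac12$. By Lemma 3.1 there are at least $\mathcal N(D_{\varepsilon,0},\delta_1/32)$ such eigenvalues. ∎

*Proof of Theorem 0.3:* The set $\{s\ne0\}$ is open by Theorem 0.1. For fixed $\delta$ and $x'$ near $x$, estimate (3.4) gives $\mathcal N(D'_\varepsilon,\delta)\le\mathcal N(D_\varepsilon,2\delta)$. So having a gap is an open condition. If $x$ has a gap, we choose $\phi$ supported in it, and (3.3) gives $s(x)=0$.

Now let $\mathcal U$ be a non-empty open set in which no point has a gap. Take a path $x_\theta$ in $\mathcal U$ as in Proposition 4.2. Homotopy invariance on the rectangle $[\varepsilon,1]\times[-1,1]$ gives
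$$\operatorname{sf}_{x_1}(\varepsilon)-\operatorname{sf}_{x_{-1}}(\varepsilon)=\operatorname{sf}(D_{\varepsilon,\theta})-\operatorname{sf}(D_{1,\theta}).$$
The last term is independent of $\varepsilon$. Therefore
$$s(x_1)-s(x_{-1})\ge\mu_{x_0}\big((-\delta,\delta)\big)>0,$$
because $x_0$ has no gap. So $s$ is non-zero at one of the two endpoints. For $n\equiv3\bmod4$ the whole path differs from $x$ only in $g_H$, which gives the last statement. ∎

*Proof of Corollary 0.4:* In each case it suffices to rule out a gap.

(1) By (1.5), the family $\sigma$ has an index in the compactly supported group $K^1_c(T^*B)$. This class is independent of $x$, since $\mathcal X$ is connected. For a Riemannian submersion, $\sigma$ is the product of the fibrewise Dirac operator with Clifford multiplication on $T^*B$. So the class is the image of the fibrewise index under the Thom isomorphism, and it is non-zero. Hence for every $x$ some $\sigma(b,\xi)$ has a kernel.

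(2) The operator $\sigma(b,0)=D_0$ commutes with $c(f_1)\cdots c(f_q)$. For a Riemannian submersion, its restriction to one eigenbundle of this element consists, up to a common sign, of $2^{q/2-1}$ copies of the fibrewise Dirac operator. Along a short arc transverse to the hypersurface, this restriction has invertible endpoints and spectral flow $\pm2^{q/2-1}$. Both properties persist for nearby data, so $\sigma(b,0)$ still has a kernel somewhere on the arc.

(3) Let $L$ be the leaf and $\Psi\colon L\to\mathbb R^p$ the map. Since $L$ has no holonomy, $H|_L$ is trivial and $L$ is spin. After a change of density, (1.2) shows that $D_0|_L$ contains a twisted Dirac operator $D_L$ as a summand, up to sign.

Let $\Phi=\gamma(\Psi)(1+|\Psi|^2)^{-1/2}$ act on an additional copy of the spinors of $\mathbb R^p$. The Callias index theorem [Ang] says that for $t>0$ the operator $D_L+it\Phi$ is Fredholm. Its index is, up to sign, that of the Dirac operator on a regular level set $\{|\Psi|=R\}$, twisted in addition by the positive eigenbundle of $\Phi$. This equals $\pm\deg\Psi$ times the rank of the twisting bundle, so it is non-zero. Since $\Phi$ is bounded and $t$ can be small, $D_L$ is not invertible.

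Hence for every $\delta>0$ there is a compactly supported section $u$ on $L$ with $\|D_0u\|<\delta\|u\|$. As there is no holonomy, its support has a foliated product neighbourhood with transverse coordinate $y\in\mathbb R^q$. For a fixed bump function $\chi$, consider the sections
$$\tilde u=u\cdot\chi\Big(\frac{y-y_0}{\rho\varepsilon}\Big).$$
They satisfy $\|D_\varepsilon\tilde u\|\le2\delta\|\tilde u\|$ if $y_0$ lies in a small fixed ball, $\rho$ is fixed and large, and $\varepsilon$ is small. At least $c\,\varepsilon^{-q}$ of them have disjoint supports. Therefore $\mu([-2\delta,2\delta])>0$ for every $\delta$, and there is no gap. The hypothesis on $L$ does not depend on the metric, so this holds for all $x$. ∎
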